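# A short proof of the local minimax rate for goodness-of-fit testing in $\ell_t$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chhor and Carpentier determined, for every null hypothesis and every $t\in[1,2]$, the minimax $\ell_t$ separation radius for goodness-of-fit testing in multivariate binomial families. We give a short, self-contained proof that uses one cutoff and one test statistic. The constants do not depend on $t$. The same argument gives their Poisson and multinomial results, without Poissonization.

## 1. Introduction

### The theorem

We observe $n\ge2$ independent vectors $X_1,\dots,X_n\in\{0,1\}^N$. Each has independent $\mathrm{Bernoulli}(q_i)$ coordinates, where $q\in[0,1]^N$ is unknown. Write $P_q$ for the law of the sample. Given a null vector $p$, an exponent $t\in[1,2]$ and $\eta\in(0,1)$, the minimax separation radius is

$$
\rho^*=\inf\Big\{\rho>0:\ \inf_\psi\Big[P_p(\psi=1)+\sup_{\|q-p\|_t\ge\rho}P_q(\psi=0)\Big]\le\eta\Big\}.
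$$

Here $\psi$ ranges over all tests, and an empty supremum is $0$.

After flipping and permuting coordinates, we may assume $\frac12\ge p_1\ge\dots\ge p_N\ge0$. Fix $c\in(0,1]$ and put

$$
r=\frac{2t}{4-t},\qquad I=\min\Big\{J\ge0:\sum_{i>J}p_i^2\le\frac c{n^2}\Big\},
$$

$$
\bar\rho=\sqrt{\frac{\|p_{\le I}\|_r}{n}}+\frac{\|p_{>I}\|_1^{(2-t)/t}}{n^{(2t-2)/t}}+\frac1n .
$$

Subscripts restrict a vector to the indicated coordinates, and $0^0=1$.

**Theorem 1** (Chhor and Carpentier [4, Theorem 1]). *There is a constant $C$, depending only on $\eta$ and $c$, such that $\bar\rho/C\le\rho^*\le C\bar\rho$.*

In [4], $n$ is even, $c$ is a sufficiently small constant depending on $\eta$, and $C$ may depend on $t$. The statement above therefore contains theirs.

### Previous work

For multinomials and $t=1$, Paninski [8] treated the uniform null, and Valiant and Valiant [9] obtained the local result for an arbitrary null. Balakrishnan and Wasserman [2] recast that result in terms of separation radii. Simpler upper-bound arguments for $t=1$ appear in [2] and in Diakonikolas and Kane [5], but they lose logarithmic factors. Kotekal, Chhor and Gao [7] later treated the sup norm.

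The only proof of Theorem 1 that I know of is the original one. In the arXiv version it takes fourteen lemmas. It uses three cutoffs $I,A,U$ and compares the rates they produce. Its upper bound combines three tests. Its lower bound for the small coordinates uses a truncated $\chi^2$ computation.

### What is new

The contribution is the proof, which is simpler in three ways.

1. **One cutoff.** We normalize the weights by the whole rate, rather than by the contribution of the large coordinates. They are then automatically bounded, which removes the cutoff $A$.
2. **One statistic.** Its mean $D$ controls the $\ell_t$ distance term by term, and its variance is $O(D^{3/2})$ under every $q$. The upper bound needs neither a case analysis on the alternative nor Hölder's inequality.
3. **A sparse prior that needs no truncation.** We move each small coordinate either down to zero or up by a fixed amount, preserving its mean. This is possible for all of them, which removes the cutoff $U$. A second-order Taylor bound then controls the total variation.

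Several ingredients are borrowed. The exponents in the weights and perturbations, the split-sample quadratic form, the count of observations in small coordinates, and the idea and scale of a sparse prior all appear in [4], which builds on [9]. The random-sign argument is Ingster's method [6], and the pairing in Section 5 is Paninski's [8]. Comparing a mixture with its parent law through the variance of the mixing distribution is classical in Poisson approximation [1, 3].

No result from these papers is assumed. We use only elementary inequalities, the bound $\mathrm{TV}\le\frac12\sqrt{\chi^2}$, and the subadditivity of total variation over product measures.

## 2. Weights

We work with expected counts:

$$\lambda=np,\qquad \mu=nq,\qquad \delta=\mu-\lambda .$$

Call $B=\{i:i\le I\}$ the *bulk* and $T=\{i:i>I\}$ the *tail*, so that $\sum_T\lambda_i^2\le c\le1$. Set

$$
K=\frac2c,\qquad M=\max\Big\{1,\sum_T\lambda_i\Big\},\qquad R=\max\Big\{\|\lambda_B\|_r^{1/2},\ M^{(2-t)/t}\Big\}.
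$$

Since $n\bar\rho=\|\lambda_B\|_r^{1/2}+\|\lambda_T\|_1^{(2-t)/t}+1$, we have

$$R\le n\bar\rho\le3R.\tag{1}$$

It therefore suffices to show that $n\rho^*$ is of order $R$.

For $i\in T$ let $w_i=1$. For $i\in B$, where $\lambda_i>0$, define $\gamma_i>0$ and $w_i$ by

$$\gamma_i^{4-t}=\lambda_i^2/R^t,\qquad w_i=\gamma_i^2/\lambda_i^2 .$$

These definitions give

$$
w_i^2\lambda_i^2=w_i\gamma_i^2=\frac{\gamma_i^4}{\lambda_i^2}=\frac{\gamma_i^t}{R^t}=\frac{\lambda_i^r}{R^{2r}}\qquad(i\in B).\tag{2}
$$

By the last expression, the numbers in (2) sum to at most $1$. They sum to exactly $1$ if $R=\|\lambda_B\|_r^{1/2}$.

**Lemma 2.** *We have $w_i\le K$ for all $i$.*

*Proof.* Only $i\in B$ needs an argument, so suppose $I\ge1$. We claim that $M\lambda_I\ge1/K$. This is clear if $\lambda_I\ge1$. Otherwise the minimality of $I$ gives

$$c<\sum_{j\ge I}\lambda_j^2\le\lambda_I(\lambda_I+M)\le2M\lambda_I ,$$

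which proves the claim. For $i\in B$ it follows that

$$(\gamma_i/\lambda_i)^{4-t}=\lambda_i^{t-2}R^{-t}\le(M\lambda_i)^{t-2}\le K^{2-t}.$$

Hence $w_i\le K^{(4-2t)/(4-t)}\le K$. ∎

## 3. The upper bound

Let $k=\lfloor n/2\rfloor$ and

$$Y=\frac nk\sum_{j=1}^kX_j,\qquad Y'=\frac nk\sum_{j=k+1}^{2k}X_j .$$

These vectors are independent and identically distributed, with mean $\mu$. Since $n/k\le3$,

$$\operatorname{Var}\Big(\sum_iv_iY_i\Big)\le3\sum_iv_i^2\mu_i\qquad\text{for all }v\in\mathbb R^N.\tag{3}$$

We use nothing else about the model in this section. The test statistic is $S=1+Q+L$, where

$$Q=\sum_iw_i(Y_i-\lambda_i)(Y_i'-\lambda_i),\qquad L=\frac1M\sum_TY_i .$$

Its mean is

$$D=1+\sum_iw_i\delta_i^2+\frac1M\sum_T\mu_i .$$

We always have $D\ge1$, and $D\le2$ under the null.

**The mean controls the distance.** For $x\ge0$ we have $x^t\le1+x^2$ and $x^t\le x+x^2$. On the bulk, (2) and the first inequality give

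$$\frac{|\delta_i|^t}{R^t}=w_i\gamma_i^2\,\Big|\frac{\delta_i}{\gamma_i}\Big|^t\le w_i\gamma_i^2+w_i\delta_i^2 .$$

On the tail, $R^t\ge M^{2-t}$ and the second inequality give

$$\frac{|\delta_i|^t}{R^t}\le\frac{|M\delta_i|^t}{M^2}\le\frac{|\delta_i|}M+\delta_i^2\le\frac{\lambda_i+\mu_i}M+w_i\delta_i^2 .$$

Summing, and using $\sum_Bw_i\gamma_i^2\le1$ and $\sum_T\lambda_i\le M$, we obtain

$$\|\delta\|_t^t/R^t\le D+1.\tag{4}$$

**The mean controls the variance.** Let $a=(\sum_iw_i^2\mu_i^2)^{1/2}$. The bulk and the tail each contribute at most $1$ to $\sum_iw_i^2\lambda_i^2$. So Lemma 2 and $K\ge2$ give

$$a^2\le2\sum_iw_i^2\lambda_i^2+2\sum_iw_i^2\delta_i^2\le4+2K(D-1)\le2KD .$$

Now condition on $Y'$ and apply (3), noting that $\mathbb E(Y_i'-\lambda_i)^2\le3\mu_i+\delta_i^2$:

$$
\begin{aligned}
\operatorname{Var}Q&=\mathbb E\operatorname{Var}(Q\mid Y')+\operatorname{Var}\Big(\sum_iw_i\delta_iY_i'\Big)\\
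&\le3\sum_iw_i^2\mu_i(3\mu_i+\delta_i^2)+3\sum_iw_i^2\delta_i^2\mu_i\\
&\le9a^2+6aD\ \le\ 24KD^{3/2}.
\end{aligned}
$$

The last line uses $w_i\mu_i\le a$ and $\sqrt{2K}\le K$. Also, (3) gives $\operatorname{Var}L\le3M^{-2}\sum_T\mu_i\le3D$. Therefore

$$\operatorname{Var}S\le2\operatorname{Var}Q+2\operatorname{Var}L\le51KD^{3/2}.\tag{5}$$

**The test.** Put $h=(408K/\eta)^2$ and reject when $S>h$.

Under the null, $D\le2\le h/2$. By (5) and Chebyshev's inequality,

$$P_p(S>h)\le\frac{51Kh^{3/2}}{(h/2)^2}=\frac\eta2 .$$

If $\|\delta\|_t\ge3hR$, then $D\ge2h$ by (4), and so

$$P_q(S\le h)\le\frac{51KD^{3/2}}{(D/2)^2}\le\frac\eta2 .$$

Thus $n\rho^*\le3hR$.

## 4. The lower bound

Let $q$ be a random parameter, and let $\bar P=\mathbb EP_q$. For every $x>0$ and every test $\psi$,

$$P_p(\psi=1)+\sup_{\|\delta\|_t\ge x}P_q(\psi=0)\ \ge\ P_p(\psi=1)+\bar P(\psi=0)-\Pr(\|\delta\|_t<x).$$

The first two terms on the right sum to at least $1-\mathrm{TV}(P_p,\bar P)$. This gives Le Cam's criterion:

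$$\mathrm{TV}(P_p,\bar P)+\Pr(\|\delta\|_t<x)<1-\eta\quad\Longrightarrow\quad n\rho^*\ge x.\tag{6}$$

Put $\varepsilon=(1-\eta)^2/36$. At least one of the following three cases holds. In each we make the sum in (6) at most $2\varepsilon$. Coordinates that are not mentioned have $\delta_i=0$.

### Case 1: $R\le8/\varepsilon$

Take $\delta_1=\varepsilon$. This changes the law of each observation by at most $\varepsilon/n$ in total variation, so $\mathrm{TV}(P_p,P_q)\le\varepsilon$. Hence $n\rho^*\ge\varepsilon\ge\varepsilon^2R/8$.

### Case 2: $R=\|\lambda_B\|_r^{1/2}$

Let $\theta=\varepsilon/K$. For $i\in B$ take $\delta_i=\pm\theta\gamma_i$, with independent fair signs. By Lemma 2, $|\delta_i|=\theta\sqrt{w_i}\,\lambda_i\le\lambda_i$, so $0\le q_i\le2p_i\le1$. By (2), $\|\delta\|_t=\theta R$.

Let $\delta'$ be an independent copy of $\delta$. Expanding the square of the likelihood ratio gives

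$$1+\chi^2(\bar P\,\|\,P_p)=\mathbb E\prod_B\Big(1+\frac{\delta_i\delta_i'}{n\lambda_i(1-p_i)}\Big)^n,$$

where every bracket is nonnegative. Using $1+x\le e^x$, $p_i\le\frac12$, $\cosh x\le e^{x^2/2}$ and (2), we get

$$
1+\chi^2(\bar P\,\|\,P_p)\le\prod_B\cosh\Big(\frac{2\theta^2\gamma_i^2}{\lambda_i}\Big)\le\exp\Big(2\theta^4\sum_B\frac{\gamma_i^4}{\lambda_i^2}\Big)=e^{2\theta^4}.\tag{7}
$$

So $\mathrm{TV}(P_p,\bar P)\le\frac12(e^{2\theta^4}-1)^{1/2}\le\theta^2\le\varepsilon$. Hence $n\rho^*\ge\varepsilon R/K$.

### Case 3: $R=M^{(2-t)/t}>8/\varepsilon$

Here $M\ge R>8/\varepsilon$, so $M=\sum_T\lambda_i$. Let $\tau=\varepsilon/M$. Independently for $i\in T$, take

$$
\delta_i=\begin{cases}\ \ \tau&\text{with probability }\lambda_i/(\lambda_i+\tau),\\-\lambda_i&\text{with probability }\tau/(\lambda_i+\tau).\end{cases}\tag{8}
$$

Then $q\in[0,1]^N$, $\mathbb E\delta_i=0$ and $\mathbb E\delta_i^2=\tau\lambda_i$.

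*Total variation.* Let $f$ be the indicator of a set of integers, and let $g(u)=\mathbb Ef(\mathrm{Bin}(n,u/n))$ for $0\le u\le n$. Differentiating this Bernstein polynomial twice gives

$$g''(u)=\frac{n-1}n\,\mathbb E\big[f(W+2)-2f(W+1)+f(W)\big],\qquad W\sim\mathrm{Bin}(n-2,u/n).\tag{9}$$

Thus $|g''|\le2$. Since $\mathbb E\delta_i=0$, Taylor's formula gives

$$|\mathbb Eg(\lambda_i+\delta_i)-g(\lambda_i)|\le\mathbb E\delta_i^2=\tau\lambda_i .$$

So the laws of the count $\sum_jX_j(i)$ under $P_p$ and $\bar P$ are within $\tau\lambda_i$ in total variation. The $N$ counts are sufficient, and they are independent under both measures. Therefore

$$\mathrm{TV}(P_p,\bar P)\le\sum_T\tau\lambda_i=\varepsilon .$$

*Separation.* Let $V=\#\{i\in T:\delta_i=\tau\}$. By the Cauchy–Schwarz inequality,

$$M^2\le\sum_T\frac{\lambda_i}{\lambda_i+\tau}\cdot\sum_T\lambda_i(\lambda_i+\tau)\le(c+\varepsilon)\,\mathbb EV\le2\,\mathbb EV .$$

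Since $\operatorname{Var}V\le\mathbb EV$, Chebyshev's inequality gives

$$\Pr(V<M^2/4)\le4/\mathbb EV\le8/M^2\le\varepsilon .$$

Outside this event, $\|\delta\|_t\ge\tau(M^2/4)^{1/t}\ge\varepsilon R/4$. Hence $n\rho^*\ge\varepsilon R/4$.

### Conclusion

The three cases and Section 3 give

$$\frac{c\,\varepsilon^2}8\,R\le n\rho^*\le3hR .$$

Together with (1), this proves Theorem 1. ∎

## 5. Poisson families and multinomials

The proof of the main theorem is complete. We now recover the companion results [4, Corollary 1]. In both models $p$ is sorted in decreasing order, and $p_1\le\frac12$ is not assumed.

**Theorem 3.** *The conclusion of Theorem 1 also holds in the following settings.*

(a) *The coordinates of each $X_j$ are independent $\mathrm{Poisson}(q_i)$ variables, and $p,q\in[0,\infty)^N$.*

(b) *$N\ge2$, $p$ and $q$ are probability vectors, and $X_j$ is the basis vector $e_i$ with probability $q_i$. As in [4], the first coordinate is omitted from both $\|q-p\|_t$ and $\|p_{\le I}\|_r$.*

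*Proof of (a).* Inequality (3) holds, so Sections 2 and 3 apply unchanged, as does Case 1. In Case 2 we have $1+\chi^2=\mathbb E\exp(\sum_B\delta_i\delta_i'/\lambda_i)$, which gives (7). In Case 3, take $g(u)=\mathbb Ef(\mathrm{Poisson}(u))$. Then (9) holds with $W\sim\mathrm{Poisson}(u)$ and without the factor $(n-1)/n$. The rest is identical. ∎

*Proof of (b).* Remove the index $1$ from $B$, from $T$, from the sums in Section 3 and from all $\ell_t$ norms. Then (1) still holds. This is immediate if $I\ge1$. If $I=0$, the bulk term vanishes and $\lambda_1\le1$, so $\|\lambda\|_1\le2M$, which again gives (1).

Identity (2) and Lemma 2 are unchanged. The covariance matrix of $X_j$ is $\operatorname{diag}(q)-qq^\top$, so (3) holds and Section 3 gives the upper bound. It remains to put the three priors on the simplex.

*Case 1.* Take $q=(1-\varepsilon/n)p+(\varepsilon/n)e_2$. Then $\mathrm{TV}(P_p,P_q)\le\varepsilon$ and $\delta_2=\varepsilon(1-p_2)\ge\varepsilon/2$. Hence $n\rho^*\ge\varepsilon^2R/16$.

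*Case 2.* With independent fair signs $\sigma_i$, take

$$\delta=\theta\sum_{i\in B,\ i\text{ even}}\sigma_i\gamma_i\,(e_i-e_{i-1}).$$

Since $\theta\gamma_i\le\lambda_i\le\lambda_{i-1}$, this defines a probability vector $q$. The $\gamma_i$ are nonincreasing on $B=\{2,\dots,I\}$, so the even indices carry at least half of $\sum_B\gamma_i^t=R^t$. Thus $\|\delta\|_t\ge\theta R/2$. Moreover,

$$
1+\chi^2=\mathbb E\Big(1+\sum_{i=1}^I\frac{\delta_i\delta_i'}{n\lambda_i}\Big)^n\le\prod_{i\in B,\ i\text{ even}}\cosh\Big(\frac{\theta^2\gamma_i^2}{\lambda_i}+\frac{\theta^2\gamma_i^2}{\lambda_{i-1}}\Big),
$$

which gives (7). Hence $n\rho^*\ge\theta R/2$.

*Case 3.* Write $\xi$ for the perturbation (8), with $\xi_i=0$ outside $T$, and normalize it:

$$Z=\sum_T\xi_i,\qquad u=p+\xi/n,\qquad s=\sum_{i=1}^Nu_i=1+Z/n,\qquad q=u/s .$$

This is well defined because $s\ge p_1>0$.

We have $\|\delta-\xi\|_t\le n\sum_{i=1}^N|q_i-u_i|=|Z|$ and $\Pr(|Z|>1)\le\mathbb EZ^2=\varepsilon$. The separation bound of Section 4 applies to $\xi$. So with probability at least $1-2\varepsilon$,

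$$\|\delta\|_t\ge\varepsilon R/4-1\ge\varepsilon R/8 .$$

Next, let $y$ be a sample in which category $i$ occurs $m_i$ times. The $u_i$ are independent with means $p_i$, so Jensen's inequality gives

$$P_p(y)=\prod_{i=1}^Np_i^{m_i}\le\mathbb E\prod_{i=1}^Nu_i^{m_i}=\mathbb E[s^nP_q(y)]\le\mathbb E[e^ZP_q(y)].$$

Summing over $y$ in an arbitrary event shows that $\mathrm{TV}(P_p,\bar P)\le\mathbb E|e^Z-1|$.

Finally, $2\xi_i\le1$, and $e^x\le1+x+x^2$ for $x\le1$. Hence $\mathbb Ee^{2Z}\le\prod_T(1+4\tau\lambda_i)\le e^{4\varepsilon}$. Since also $\mathbb Ee^Z\ge1$,

$$\mathrm{TV}(P_p,\bar P)^2\le\mathbb E(e^Z-1)^2\le e^{4\varepsilon}-1\le9\varepsilon .$$

The sum in (6) is therefore at most $3\sqrt\varepsilon+2\varepsilon<1-\eta$, and $n\rho^*\ge\varepsilon R/8$. ∎
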